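\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\usM}{\overline{\mathcal M}}
\newcommand{\lsM}{\underline{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\searrow}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Minkowski measurability with overlaps]{Minkowski measurability of self-similar sets with overlaps}
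\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 28A80, 28A78}
\keywords{parallel set, Minkowski content, S-content, packing measure, self-similar set, exact overlaps, entropy, renewal theorem}

\begin{abstract}
Nonlattice self-similar sets are known to be Minkowski measurable under the open set condition. Here we remove this condition for self-similar sets in $\R^d$, $d\ge 3$, which have algebraic coefficients, similarity dimension $D<d$ and an irreducible rotation group that is not virtually abelian (for instance, a dense one). Such a set has positive $D$-dimensional lower Minkowski content, and positive $D$-dimensional packing measure, if and only if there are no exact overlaps. In the nonlattice case it is then Minkowski measurable, and its local Minkowski content and local S-content exist and equal a multiple of the natural measure. This holds although the Hausdorff measure vanishes whenever the open set condition fails.

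The results rest on a new overlap estimate: in the absence of exact overlaps, distinct pieces of the set meet in a set of strictly smaller Minkowski dimension, and their parallel sets obey a corresponding bound.
\end{abstract}
\maketitle

\section{Introduction}

For a compact set $A\subset\R^d$ and $r>0$, write $A_r:=\{x\in\R^d: d(x,A)<r\}$ and $V_A(r):=\lambda_d(A_r)$. For $0\le s<d$, consider the measures
\[
\mu^s_r(A,\cdot):=\frac{\lambda_d(A_r\cap\cdot)}{\kappa_{d-s}r^{d-s}}
\quad\text{and}\quad
\sigma^s_r(A,\cdot):=\frac{\Ha^{d-1}(\partial A_r\cap\cdot)}{(d-s)\kappa_{d-s}r^{d-s-1}},
\]
where $\kappa_t:=\pi^{t/2}/\Gamma(1+t/2)$. The lower and upper limits of the total mass of $\mu^s_r(A,\cdot)$ as $r\se0$ are the \emph{lower} and \emph{upper Minkowski contents} $\lsM^s(A)$ and $\usM^s(A)$. If they have a common value $\sM^s(A)\in(0,\infty)$, then $A$ is called \emph{Minkowski measurable}. The weak limits $\mu^s(A,\cdot)$ and $\sigma^s(A,\cdot)$ of the two families are the \emph{local Minkowski content} and the \emph{local S-content}. Taking instead the limits of the means $|\ln t|^{-1}\int_t^1\ldots\,dr/r$ as $t\se 0$ gives the \emph{average} local contents $\widetilde\mu^s(A,\cdot)$ and $\widetilde\sigma^s(A,\cdot)$. Winter \cite{W19} proved that either local content exists if the other does, and that they then agree. This leaves the problem of deciding for which sets they exist and are nontrivial.

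The basic examples are self-similar. Let $S_i(x)=r_iO_ix+b_i$, $i=1,\dots,N$, be similarities of $\R^d$ with $0<r_i<1$ and $O_i\in O(d)$. Let $K=\bigcup_i K_i$, $K_i:=S_iK$, be their attractor. The \emph{similarity dimension} $D$ is given by $\sum_i r_i^D=1$, and the \emph{natural measure} is the probability measure $\nu=\sum_i r_i^D\, S_i\nu$. The system is \emph{nonlattice} if the numbers $\ln r_i$ generate a dense subgroup of $\R$. After earlier work of Lalley \cite{La88} on covering numbers and of Falconer \cite{Fa95} on the line, the following was obtained.

\begin{Theorem}[\cite{Ga00,W08,RW10}]\label{thm:known}
Suppose that $D<d$ and that the open set condition (OSC) holds. Then $\widetilde\mu^D(K,\cdot)=\widetilde\sigma^D(K,\cdot)=M\nu$ for some $M\in(0,\infty)$. In the nonlattice case, $K$ is Minkowski measurable and $\mu^D(K,\cdot)=\sigma^D(K,\cdot)=M\nu$.
\end{Theorem}

Much less is known when the pieces overlap. By Schief's theorem \cite{Sc94}, $\Ha^D(K)=0$ as soon as the OSC fails. The system is said to have \emph{exact overlaps} if two different words give the same composition of the maps $S_i$, and then $K$ has dimension less than $D$. Hochman \cite{Ho} proved that otherwise $K$ has dimension $\min\{D,d\}$, provided the coefficients are algebraic and the $O_i$ act irreducibly. For $D<d$ this means $V_K(r)=r^{d-D+o(1)}$, which does not decide whether the Minkowski content is zero. Indeed, full dimension is compatible with quite different behaviour. Peres, Simon and Solomyak \cite{PSS} found families on the line in which almost every attractor has zero Hausdorff measure and positive packing measure $\sP^D$. Their argument averages over a parameter and does not apply to a given system. In the other direction, Orponen \cite{Or13} constructed a self-similar set with zero packing measure in its dimension, answering a question from \cite{PS00}.

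Is there, then, a criterion for positive Minkowski content comparable to Schief's criterion for Hausdorff measure? And does Theorem~\ref{thm:known} need any separation of the pieces? We answer both questions for the following class. Call the system \emph{admissible} if
\begin{enumerate}
\item[(A1)] the $r_i$ and all entries of the $O_i$ and $b_i$ are algebraic numbers;
\item[(A2)] the group $\Gamma$ generated by $O_1,\dots,O_N$ acts irreducibly on $\R^d$ and has no abelian subgroup of finite index;
\item[(A3)] the $S_i$ have no common fixed point, and $D<d$.
\end{enumerate}
Condition (A2) forces $d\ge3$. For $d\ge3$ it holds whenever the closure of $\Gamma$ contains $SO(d)$.

\begin{Theorem}\label{thm:main}
For an admissible system the following are equivalent:
\begin{enumerate}
\item[(i)] there are no exact overlaps;
\item[(ii)] $0<\lsM^D(K)\le\usM^D(K)<\infty$;
\item[(iii)] $0<\sP^D(K)<\infty$.
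\end{enumerate}
In this case there is $M\in(0,\infty)$, given by \eqref{eq:formula} below, such that
\[
\widetilde\mu^D(K,\cdot)=\widetilde\sigma^D(K,\cdot)=M\nu .
\]
If the system is in addition nonlattice, then $K$ is Minkowski measurable with $\sM^D(K)=M$, and
\[
\mu^D(K,\cdot)=\sigma^D(K,\cdot)=M\nu .
\]
\end{Theorem}

Thus in the nonlattice case Hochman's dimension formula is sharpened to $V_K(r)\sim M\kappa_{d-D}\,r^{d-D}$. If the $O_i$ generate a free semigroup, then (i) is automatic, wherever the pieces are placed. In Section~\ref{sec:appl} this gives a Minkowski measurable set in $\R^3$, generated by three maps with rational coefficients, which has zero Hausdorff measure and positive packing measure.

In the proof of Theorem~\ref{thm:known}, the OSC serves to bound the overlap of the parallel sets of different pieces. Our main work is to prove the same bound without it.

\begin{Theorem}\label{thm:overlap}
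For every admissible system without exact overlaps there are $C,\gamma>0$ such that, for all $i\ne j$ and $0<r\le1$, the set $(K_i)_r\cap(K_j)_r$ can be covered by at most $Cr^{\gamma-D}$ balls of radius $r$. In particular, $\overline{\dim}_M(K_i\cap K_j)<D$.
\end{Theorem}

The proof has three parts. In Section~\ref{sec:copies} we show that only few similar copies $gK$ overlap $K$ substantially at a given scale. This uses Hochman's inverse theorem \cite{Ho} and a multiscale argument in the spirit of \cite{HS12}. In Section~\ref{sec:arith} we deduce that each such $g$ almost satisfies many linear equations. By (A2), these force $g$ to be extremely close to an algebraic map of small height. Comparing consecutive scales then leaves only finitely many algebraic $g$ whose overlap stays large. Passing from approximate to exact equations by a height bound is familiar from the theory of spectral gaps, cf.\ \cite{BdS}, and algebraic approximations at different scales are compared in \cite{BV}. In Section~\ref{sec:overlap} we follow two nearby pieces through the scales and obtain Theorem~\ref{thm:overlap}. Theorem~\ref{thm:main} is derived in Section~\ref{sec:contents}.

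We point out the limits of the result. Condition (A1) cannot simply be omitted, see Section~\ref{sec:appl}, and without irreducibility the dimension can drop in the absence of exact overlaps \cite[Example 1.2]{Ho}. The method does not apply in dimensions $1$ and $2$. If there are exact overlaps, we say nothing about the content in the true, smaller dimension of $K$. Nor do we address whether lattice sets fail to be Minkowski measurable; for this question see \cite{KPW,KW}.

\section{Similar copies with large overlap}\label{sec:copies}

In Sections \ref{sec:copies}--\ref{sec:overlap} the system is admissible and has no exact overlaps. We write $\log$ for the logarithm to base $2$. Constants implied by $O(\cdot)$, and thresholds implied by the word `large', depend only on the system and on parameters fixed earlier. In the entropy estimates the implied constants depend on the system alone.

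After conjugating by a rational homothety, we may assume $S_iB\subset B$ for all $i$, where $B$ is the closed unit ball. For a word $w=w_1\dots w_k$, let $S_w:=S_{w_1}\circ\dots\circ S_{w_k}$ have ratio $r_w$ and orthogonal part $O_w$, and put
\[
x_w:=S_w0,\qquad p_w:=r_w^D,\qquad \ell(w):=\log(1/r_w),\qquad \rho:=\min_i r_i .
\]
Let $\PP$ be the Bernoulli measure on $\{1,\dots,N\}^\N$ with weights $p_i$ and let $\pi$ be the coding map, so that $\nu=\pi\PP$. For real $n\ge0$, denote by $\omega|n$ the shortest prefix $w$ of the sequence $\omega$ with $\ell(w)\ge n$, and by $W_n$ the set of all these prefixes. Then $\rho2^{-n}<r_w\le2^{-n}$ on $W_n$, and $\nu=\sum_{w\in W_n}p_wS_w\nu$. For $U\subset W_n$, let $p(U):=\sum_{w\in U}p_w$. Note that $\#U=O(2^{Dn}p(U))$, and that $p(U)\le\nu(F)$ if $S_wK\subset F$ for all $w\in U$.

Let $\sD_n$ be the partition into dyadic cubes of side $2^{-\lfloor n\rfloor}$, and let $N_n(F)$ be the number of these cubes meeting $F$. Thus $N_n(K)=O(2^{Dn})$. We write $H_n$ for the Shannon entropy of a measure or a random vector with respect to $\sD_n$. It is concave in the measure. It changes by $O(1)$ under maps with bounded bi-Lipschitz constant and under displacements of size $O(2^{-n})$.

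By \cite[Corollary 1.7]{Ho}, $\nu$ has dimension $D$. By \cite[Theorem 2.8]{FH}, $\nu$ is exact dimensional and its dimension is $(H(\omega_1)-H(\omega_1\mid\pi\omega))/\sum_ip_i\ell(i)$. Hence $H(\omega_1\mid\pi\omega)=0$, and we have
\begin{equation}\label{eq:dim}
H_n(\nu)=Dn+o(n)\qquad\text{and}\qquad S_i\nu\perp S_j\nu\quad(i\neq j).
\end{equation}

Equip the affine maps with the norm $\|g\|:=\max_B|g|$. Let $\sC$ be the compact set of similarities $g$ with ratio $r_g\in[\rho,1]$ and $|g(0)|\le3$. We measure the overlap of $gK$ with $K$ at scale $2^{-n}$ by
\[
P_n(g):=\nu\big((gK)_{2^{-n}}\big).
\]
The aim of this section is the following statement.

\begin{Proposition}\label{prop:few}
For every $\delta>0$ there is $\eps>0$ such that, for large $n$, the set $\{g\in\sC:P_n(g)\ge2^{-\eps n}\}$ can be covered by at most $2^{\delta n}$ sets of diameter at most $2^{-n}$.
\end{Proposition}

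We begin with two consequences of irreducibility.

\begin{Lemma}\label{lem:quadric}
There is $a>0$ such that, uniformly over all nonzero real polynomials $Q$ of degree at most $2$,
\[
p\big(\{w\in W_n: Q\text{ has a zero in }S_w(2B)\}\big)=O(2^{-an}).
\]
In particular, $\nu(E_r)=O(r^a)$ uniformly over all hyperplanes $E$.
\end{Lemma}

\begin{proof}
The direction space of the affine hull of $K$ is $\Gamma$-invariant, and it is nonzero by (A3). So $K$ lies in no hyperplane. Suppose that $Q\neq0$ vanishes on $K$. Then $Q$ has degree $2$, and the zeros of $\nabla Q$ lie in a hyperplane, so $\nabla Q(\pi\omega)\ne0$ for some $\omega$. Along a subsequence of the prefixes $w$ of $\omega$, the polynomials $r_w^{-1}Q\circ S_w$ converge to a nonconstant affine function vanishing on $K$. This is impossible.

Hence for each $Q\ne0$ there is a word $w$ such that $Q$ has no zero in $S_w(2B)$. By compactness of the unit sphere in the space of polynomials, $w$ can be chosen with a fixed number $L$ of letters. Applying this to the polynomials $Q\circ S_u$, we see that $Q$ has a zero in $S_{\omega_1\dots\omega_{kL}}(2B)$ with probability at most $(1-\rho^{DL})^k$. This gives the first assertion. For the second, note that $E$ meets $S_{\omega|n}(2B)$ if $d(\pi\omega,E)\le\rho2^{-n}$.
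\end{proof}

For a linear subspace $V$, let $\Pi_V$ be the orthogonal projection onto $V^\perp$, and put $\phi_m(V):=H_m(\Pi_V\nu)+m\dim V$.

\begin{Lemma}\label{lem:proj}
There is $\beta>0$ such that $\phi_m(V)\ge(D+\beta)m$ for all large $m$ and all $V\ne\{0\}$.
\end{Lemma}

\begin{proof}
If $V'\subset V$, then $\phi_m(V')\le\phi_m(V)+O(1)$. So $\phi_m(V)\ge Dm-o(m)$ for all $V$, and it suffices to consider lines $V=\R e$, $|e|=1$. By irreducibility, the vectors $O_w^{-1}e$, where $w$ has fewer than $d$ letters, span $\R^d$. By compactness, some $d$ of them, say $e_1,\dots,e_d$, have determinant bounded away from $0$ uniformly in $e$.

Let $X$ have law $\nu$ and coordinates $X_1,\dots,X_d$ in this basis. Then $\Pi_{\R e_j}X$ is a uniformly bi-Lipschitz image of $(X_i)_{i\ne j}$. Han's inequality (the entropy form of the Loomis--Whitney inequality) gives
\[
\sum_{j=1}^dH_m(\Pi_{\R e_j}\nu)\ge(d-1)H_m(\nu)-O(1).
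\]
Hence $\phi_m(O_u^{-1}V)\ge(D+1-D/d)m-o(m)$ for some word $u$ with $k<d$ letters. By concavity, $\phi_m(V)\ge\sum_w p_w\phi_m(O_w^{-1}V)-O(1)$, the sum being over all words with $k$ letters. So any positive $\beta<\rho^{Dd}(1-D/d)$ will do.
\end{proof}

A \emph{random level-$i$ component} of a probability measure $\theta$ is obtained by choosing $I\in\sD_i$ with probability $\theta(I)$ and rescaling the conditional measure $\theta_I$ to the unit cube. The expected value of its entropy $H_m$ is $H_{i+m}(\theta)-H_i(\theta)$. We recall Hochman's inverse theorem.

\begin{Theorem}[{\cite[Theorem 2.8]{Ho}}]\label{thm:inverse}
For all $R,\eps>0$ and $m\in\N$ there is $\delta_0>0$ such that the following holds for large $n$. Let $\theta,\nu$ be probability measures on $[-R,R]^d$ with $H_n(\theta*\nu)<H_n(\nu)+\delta_0n$. Then there are linear subspaces $V_0,\dots,V_n$ with this property. If $i$ is uniform in $\{0,\dots,n\}$ and $\theta',\nu'$ are random level-$i$ components of $\theta,\nu$, then with probability greater than $1-\eps$,
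\[
H_m(\nu')\ge H_m(\Pi_{V_i}\nu')+(\dim V_i-\eps)m
\]
and $\theta'$ gives mass at least $1-\eps$ to the $\eps$-neighbourhood of a translate of $V_i$.
\end{Theorem}

The next lemma is a uniform version of the entropy increase that underlies the results of \cite{Ho}.

\begin{Lemma}\label{lem:increase}
For every $\delta>0$ there is $\delta'>0$ such that, for large $n$,
\[
H_n(\theta*A\nu)\ge(D+\delta')n
\]
for all probability measures $\theta$ on $[0,1]^d$ with $H_n(\theta)\ge\delta n$ and all similarities $A$ with ratio in $[\rho,1]$.
\end{Lemma}

\begin{proof}
At the cost of errors $O(1)$, we may assume that $A$ is the identity and that $\theta$ is supported in a fixed cube $[-R,R]^d$. Fix a large $m$, take $\delta_0$ from Theorem~\ref{thm:inverse} with $\eps=2^{-m}$, and put $\delta':=\delta_0/2$. If the assertion fails for some large $n$, the theorem applies. Let $\eps_i$ be the probability that its conclusion fails at level $i$, so that $\sum_im\eps_i=O(n)$. Let $J:=\{i:V_i\ne\{0\}\}$.

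We have $H_{i+m}(\theta)-H_i(\theta)\le dm$ for all $i$, and $H_{i+m}(\theta)-H_i(\theta)=O(1+m\eps_i)$ for $i\notin J$. Since $\sum_{i=0}^n(H_{i+m}-H_i)=mH_n+O(m^2)$, it follows that $\#J\ge\delta n/(2d)$ if first $m$ and then $n$ is large.

Now let $X=\pi\omega$. Given $\omega|i$, the cube $\sD_i(X)$ containing $X$ has $O(1)$ possible values. So for a random level-$i$ component $\nu'$,
\begin{align*}
\EE H_m(\Pi_{V_i}\nu')&=H_{i+m}\big(\Pi_{V_i}X\mid\sD_i(X)\big)+O(1)\\
&\ge H_{i+m}\big(\Pi_{V_i}X\mid\omega|i\big)-O(1)
=\sum_{w\in W_i}p_wH_m(\Pi_{O_w^{-1}V_i}\nu)-O(1).
\end{align*}
With Lemma~\ref{lem:proj} and \eqref{eq:dim} this gives
\[
H_{i+m}(\nu)-H_i(\nu)\ge(D+\beta\mathbf 1_J(i))m-o(m)-O(m\eps_i).
\]
Summing over $i$, we get $H_n(\nu)\ge(D+\beta\delta/(4d))n$ for large $m$ and $n$. This contradicts \eqref{eq:dim}.
\end{proof}

We need this increase to survive conditioning on events of exponentially small probability.

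\begin{Lemma}\label{lem:transl}
For every $\delta>0$ there is $\eps>0$ such that, for large $n$ and all Borel sets $F\subset\R^d$, the following hold.
\begin{enumerate}
\item[(i)] If $N_n(F)\le2^{(D-\delta)n}$, then $\nu(F)<2^{-\eps n}$.
\item[(ii)] If $N_n(F)\le2^{(D+\eps)n}$, then $T:=\{\tau\in[0,1)^d:\nu(F-\tau)\ge2^{-\eps n}\}$ satisfies $N_n(T)\le2^{\delta n}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a large integer $q$ and let $\eps\le q^{-3}$. Suppose that $T\neq\emptyset$, since otherwise both conclusions hold. Choose one point of $T$ in each cube of $\sD_n$ meeting $T$, and let $\theta$ be the uniform distribution on these points. Let $\tau$ have law $\theta$ and, given $\tau$, let $\omega$ have law $\PP$ conditioned on the event that $Y:=\tau+\pi\omega$ lies in $F$. The joint law $\mathbb Q$ is at most $2^{\eps n}\,\theta\times\PP$, so its relative entropy with respect to $\theta\times\PP$ is at most $\eps n$.

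Let $\xi_k:=(\sD_k(\tau),\omega|k)$. These variables refine one another as $k$ increases, and $\xi_k$ determines $Y$ up to an error $O(2^{-k})$. With $k$ running through the multiples of $q$ in $[0,n-q]$, we therefore have
\[
\log N_n(F)\ge H_n(Y)\ge\sum_k\big(H_{k+q}(Y\mid\xi_k)-O(1)\big).
\]
In the $k$-th term we may replace $Y$ by an approximation that is a function of $\xi_{k+q}$. Given $\xi_k$, it ranges over $O(2^{dq})$ cubes of $\sD_{k+q}$. Compare the conditional laws of $\xi_{k+q}$ given $\xi_k$ under $\mathbb Q$ and under $\theta\times\PP$. By the chain rule and Pinsker's inequality, their total variation distance, averaged over $k$ and over $\xi_k$ under $\mathbb Q$, is $O(\sqrt{\eps q})=O(1/q)$. Exchanging one for the other thus changes the terms by $O(1)$ on average. Under $\theta\times\PP$, the law of $Y$ given $\xi_k=(I,w)$ is $\theta_I*S_w\nu$. Hence
\begin{equation}\label{eq:local}
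\log N_n(F)\ge\sum_k\EE_{\mathbb Q}H_{k+q}(\theta_I*S_w\nu)-O(n/q).
\end{equation}

By concavity and \eqref{eq:dim}, each entropy in this sum is at least $Dq-o(q)$. So $N_n(F)>2^{(D-\delta)n}$ if $q$ and then $n$ is large. Under the hypothesis of (i), $T$ must therefore be empty, which proves (i).

Suppose now that $N_n(T)>2^{\delta n}$. Then $\sum_k\EE_{\mathbb Q}H_{k+q}(\theta_I)\ge\delta n-dq$, and each $H_{k+q}(\theta_I)$ is at most $dq$. So for uniformly chosen $k$, we have $H_{k+q}(\theta_I)\ge\delta q/2$ with probability at least $\delta/(3d)$. On this event Lemma~\ref{lem:increase} bounds the entropy in \eqref{eq:local} below by $(D+\delta')q$, where $\delta'$ depends only on $\delta$. Thus $\log N_n(F)\ge(D+\delta\delta'/(4d))n$ for large $q$ and $n$. This proves (ii) for $\eps<\delta\delta'/(4d)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
We claim that for every $\eta>0$ there is $\eps_1>0$ such that, for large $k$ and all $g_0\in\sC$, the set
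\[
\sG:=\{g\in\sC:\|g-g_0\|\le2^{-k},\ P_{2k}(g)\ge2^{-\eps_1k}\}
\]
can be covered by $2^{\eta k}$ sets of diameter at most $2^{-2k}$. This suffices. Indeed, fix $j\in\N$, put $\eps:=2^{-j}\eps_1$ and $k_0:=2^{-j}n$, and cover $\sC$ by $O(2^{d(d+1)k_0})$ sets of diameter at most $2^{-k_0}$. Applying the claim for $k=k_0,2k_0,\dots,n/2$ gives a cover of the required kind by $O(2^{d(d+1)k_0+\eta n})$ sets. It remains to take $j$ large and $\eta$ small.

To prove the claim, we note that on each piece of size $2^{-k}$ the maps in $\sG$ differ essentially by translations. For $w\in W_k$ and $g\in\sG$, define $\tau_w(g)$ by $g_0^{-1}S_w(\tau_w(g))=g^{-1}x_w$. Then $\tau_w(g)=O(1)$ and
\[
g^{-1}S_wy=g_0^{-1}S_w(y+\tau_w(g))+O(2^{-2k})\qquad(y\in B).
\]
Let $F_w:=\{z:|z|\le C,\ d(g_0^{-1}S_wz,K)\le C2^{-2k}\}$, with a sufficiently large constant $C$. Then
\begin{equation}\label{eq:linearize}
P_{2k}(g)\le\sum_{w\in W_k}p_w\,\nu(F_w-\tau_w(g)).
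\end{equation}

Take $\eps_2$ from Lemma~\ref{lem:transl} for the value $\delta_2:=\eta/(2d+2)$. Call $w$ \emph{crowded} if $N_k(F_w)>2^{(D+\eps_2)k}$. Since $N_{2k}(K)=O(2^{2Dk})$, the sets $S_wB$ with $w$ crowded meet only $O(2^{(D-\eps_2)k})$ cubes of $\sD_k$. By Lemma~\ref{lem:transl}(i), these words have total mass at most $2^{-\eps_3k}$ for some $\eps_3>0$. Let $\eps_1<\min\{\eps_2,\eps_3,a/2\}$, and let $U(g)$ be the set of words $w\in W_k$ that are not crowded and satisfy $\nu(F_w-\tau_w(g))\ge2^{-\eps_2k}$. By \eqref{eq:linearize}, $p(U(g))\ge2^{-\eps_1k-1}$ for $g\in\sG$. By Lemma~\ref{lem:transl}(ii), applied to $O(1)$ integer translates of $F_w$, for each $w$ the set
\[
\{g^{-1}x_w: g\in\sG,\ w\in U(g)\}
\]
is covered by $O(2^{\delta_2k})$ balls of radius $2^{-2k}$.

Put $\zeta:=2^{-2\eps_1k/a}\ge 2^{-k}$. Call $(w_0,\dots,w_d)\in W_k^{d+1}$ \emph{spread} if each $x_{w_i}$, $i\ge1$, has distance at least $\zeta$ from the affine hull of its predecessors. By Lemma~\ref{lem:quadric}, each of these conditions excludes words of total mass $O(2^{-2\eps_1k})$. So the spread tuples in $U(g)^{d+1}$ have product mass at least $2^{-(d+1)(\eps_1k+2)}$. On the other hand, the values of $g^{-1}$ at the points of a spread tuple, known up to $2^{-2k}$, determine $g$ up to $O(\zeta^{-d}2^{-2k})$. Let $\sG'$ be a maximal $2^{-2k-1}$-separated subset of $\sG$. Then a given spread tuple lies in $U(g)^{d+1}$ for $O(2^{(d+1)\delta_2k}\zeta^{-d^2(d+1)})$ elements $g\in\sG'$. Double counting gives
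\[
\#\sG'=O\big(2^{\eta k/2}\,\zeta^{-d^2(d+1)}\,2^{(d+1)\eps_1k}\big),
\]
which is at most $2^{\eta k}$ if $\eps_1$ is small and $k$ is large.
\end{proof}

\section{Large overlaps and algebraic maps}\label{sec:arith}

Let $\kk\subset\R$ be a number field containing the $r_i$ and all entries of the $O_i$ and $b_i$. Let $h$ denote the absolute logarithmic Weil height. For an affine map $g$ with coefficients in $\kk$, let $h(g)$ be the largest height of a coefficient. We use the following standard facts, see \cite[Chapter 1]{BG}, in which $H\ge1$.
\begin{itemize}
\item We have $h(S_w)=O(\ell(w))$. A fixed rational function over $\kk$, evaluated at numbers of height at most $H$, has height $O(H)$.
\item A nonzero $x\in\kk$ of height at most $H$ satisfies $2^{-O(H)}\le|x|\le2^{O(H)}$ (Liouville).
\item Only finitely many $x\in\kk$ have height at most $H$ (Northcott).
\end{itemize}
The main result of this section says that, with finitely many exceptions, the overlap of an algebraic copy of $K$ becomes exponentially small at a scale controlled by its height.

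\begin{Proposition}\label{prop:decay}
There are $c,C_1>0$ with the following property. For every large $m_0\in\N$ there is a finite set $Z\subset\sC$, containing the identity, such that every $g\in\sC\setminus Z$ with coefficients in $\kk$ satisfies
\[
P_n(g)\le2^{-cn}\qquad\text{for some } n=n(g)\in[m_0,\,C_1h(g)].
\]
\end{Proposition}

It will be important that $c$ and $C_1$ do not depend on $m_0$. The second half of (A2) enters only through the following lemma. Its proof uses Tits's device \cite{Ti72} of changing the absolute value.

\begin{Lemma}\label{lem:escape}
There is $a_1>0$ such that $p(\{u\in W_m:O_ue'=e\})=O(2^{-a_1m})$, uniformly over $e,e'\in\kk^d\setminus\{0\}$.
\end{Lemma}

\begin{proof}
The group $\Gamma$ acts on the countable set $X:=\kk^d\setminus\{0\}$, and hence unitarily on $\ell^2(X)$. Let $T:=\sum_ip_iO_i$ act on this space. The words $u$ with $k$ letters and $O_ue'=e$ have total mass $\langle T^k\delta_{e'},\delta_e\rangle$. Words in $W_m$ have at least $m/\log(1/\rho)$ letters, so it suffices to show that $T$ has spectral radius less than $1$. Otherwise $T$ has an approximate eigenvalue $z$ with $|z|=1$. By uniform convexity there are then unit vectors $f_n$ with $\|O_if_n-zf_n\|\to0$ for all $i$. The probability vectors $|f_n|^2$ accumulate at a $\Gamma$-invariant mean on $X$. We show that there is no such mean.

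Let $G^0$ be the identity component of the closure of $\Gamma$. The group $\Gamma_0:=\Gamma\cap G^0$ has finite index in $\Gamma$, so it is finitely generated, and each of its subgroups of finite index is dense in $G^0$. By (A2), the commutator subgroup of $G^0$ is nontrivial. It is normalized by $\Gamma$, so by irreducibility it fixes no nonzero vector. Over a finite extension $\kk'$ of $\kk$, the space $\kk'^d$ therefore splits into absolutely irreducible $\Gamma_0$-modules of dimension at least $2$. They remain absolutely irreducible for subgroups of finite index. For one of them, say $V$, the vectors with nonzero $V$-component have positive mean. This yields a $\Gamma_0$-invariant mean on the projective space of $V$.

The image of $\Gamma_0$ in $PGL(V)$ is infinite and finitely generated, so by Schur's theorem it has an element of infinite order. This element is diagonalizable, so it has two eigenvalues whose quotient is not a root of unity. Enlarge $\kk'$ to contain them. By Kronecker's theorem, the quotient has absolute value different from $1$ in some completion $L$ of $\kk'$. Thus $\Gamma_0$ is unbounded in $PGL(V\otimes L)$, and it preserves a probability measure on the compact projective space of $V\otimes L$. By Furstenberg's lemma \cite[Corollary 3.2.2]{Zi84}, an unbounded group with an invariant probability measure on projective space has a subgroup of finite index preserving a nonzero proper subspace. This is a contradiction.
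\end{proof}

\begin{Lemma}\label{lem:field}
There is $\alpha>0$ such that, for large $m$ and all nonzero affine maps $Y,Y'$ with coefficients in $\kk$,
\[
p\big(\{u\in W_m: Y\circ S_u=r_uO_uY'\}\big)\le2^{-\alpha m}.
\]
\end{Lemma}

\begin{proof}
Assume that the set is nonempty. If $Y$ is a constant $e$, then $Y'$ is a constant $e'$. In this case $r_u=|e|/|e'|$ is the same for all words in question, and Lemma~\ref{lem:escape} applies. If $Y$ is not constant, then $x_u$ is a zero of the nonzero quadratic polynomial $|Y(x)|^2-r_u^2|Y'(0)|^2$. Since $r_u$ takes $O(m^N)$ values on $W_m$, the bound follows from Lemma~\ref{lem:quadric}.
\end{proof}

\begin{Lemma}\label{lem:linear}
For each $q\in\N$ there is $C>0$ such that the following holds for any system of linear equations in $q$ unknowns whose coefficients and right hand sides lie in $\kk$ and have height at most $H$, where $H\ge1$. If $x\in\R^q$ satisfies every equation up to an error $\zeta\le2^{-CH}$, then there is an exact solution within distance $2^{CH}\zeta$ of $x$. If the solution is unique, its entries lie in $\kk$ and have height at most $CH$.
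\end{Lemma}

\begin{proof}
Choose a maximal nonsingular square submatrix of the coefficient matrix. By Cramer's rule and Liouville's inequality, the corresponding equations can be solved exactly by moving $x$ by at most $2^{O(H)}\zeta$. The left hand side of any other equation is a linear combination of the chosen left hand sides. Its residual at the new point is therefore an element of $\kk$ of height $O(H)$. Its modulus is at most $2^{O(H)}\zeta$, so it vanishes if $C$ is large. The last assertion is again Cramer's rule.
\end{proof}

Next we describe how to pass from the pair $(K,gK)$ to pairs of smaller pieces. Let $g\in\sC$ and $m\ge m_1:=1+\log(1/\rho)$. An \emph{$m$-step from $g$} is a pair of words $(u,v)$ with
\[
u\in W_m,\qquad v\in W_{\log(r_g/r_u)},\qquad S_u^{-1}gS_v\in\sC .
\]
We say that it \emph{leads to} $S_u^{-1}gS_v$. Both words are nonempty, and $|\ell(v)-\ell(u)|\le m_1$. The first two conditions imply that the ratio of $S_u^{-1}gS_v$ lies in $[\rho,1]$. So the triangle inequality gives:
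\begin{enumerate}
\item[(S1)] If $|\pi\omega-g\pi\omega'|\le\rho2^{-m}$, then $\omega|m$ and a unique prefix of $\omega'$ form an $m$-step from $g$.
\item[(S2)] If $u$ occurs in an $m$-step from $g$, then all points of $S_uK$ lie within $5r_u$ of $gK$. These words $u$ thus have total mass at most $P_{m-3}(g)$.
\end{enumerate}

A word $u$ has $O(2^{Dm})$ partners $v$, but usually far fewer. For $\eta>0$, call a word $v$ \emph{$\eta$-heavy} if the closed ball with centre $x_v$ and radius $7r_v/\rho$ has $\nu$-measure greater than $r_v^{D-\eta}$.

\begin{Lemma}\label{lem:heavy}
Let $\eta>0$.
\begin{enumerate}
\item[(i)] For given $g$ and $u$, there are $O(2^{\eta m})$ $m$-steps $(u,v)$ from $g$ in which $v$ is not $\eta$-heavy.
\item[(ii)] There is $\vartheta>0$ such that the sum of $p_v$ over all $\eta$-heavy words with $\ell(v)\ge n$ is $O(2^{-\vartheta n})$.
\end{enumerate}
\end{Lemma}

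\begin{proof}
(i) Let $(u,v)$ be such a step. For every other step $(u,v')$, the set $S_{v'}B$ lies in the ball attached to $v$. Hence $\sum_{v'}p_{v'}\le r_v^{D-\eta}$.

(ii) Choosing a maximal disjoint family among the attached balls, we see that the sets $S_vB$ with $v\in W_n$ heavy meet $O(2^{(D-\eta)n})$ cubes of $\sD_n$. By Lemma~\ref{lem:transl}(i), these words have mass $O(2^{-\vartheta n})$. The words with $\ell(v)\in[n,n+1]$ are contained in $O(1)$ families $W_{n'}$ with $n'=n+O(1)$, and it remains to sum a geometric series.
\end{proof}

We now come to the central step.

\begin{Lemma}\label{lem:pin}
There is $C_0\ge1$ such that for every $\Lambda\ge C_0$ there is $\eps>0$ with the following property. If $m$ is large, $g\in\sC$ and $P_{(\Lambda+1)m}(g)\ge2^{-\eps m}$, then there is an affine map $f$ with coefficients in $\kk$ such that
\[
h(f)\le C_0m\qquad\text{and}\qquad\|g-f\|\le2^{-(\Lambda-C_0)m}.
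\]
\end{Lemma}

\begin{proof}
Put $n:=(\Lambda+1)m$ and $n':=\Lambda m-m_1$. Take $\eps_1$ from Proposition~\ref{prop:few} for $\delta=\alpha/(2\Lambda)$, and let $\eta:=\eps_1/2$.

We first find many $m$-steps from $g$ that lead to almost the same map. Let $F$ be the union of the sets $(gS_vK)_{2^{-n}}$ over the $\eta$-heavy words $v$ occurring in $m$-steps from $g$. By Lemma~\ref{lem:heavy}(ii) there are $O(2^{(D-\vartheta)m})$ such words, so $N_n(F)=O(2^{Dn-\vartheta m})$. By Lemma~\ref{lem:transl}(i), $\nu(F)\le2^{-\eps_2m}$ for some $\eps_2>0$.

If $\pi\omega\in(gK)_{2^{-n}}\setminus F$, then (S1) provides an $m$-step $(u,v)$ with $u=\omega|m$ and $v$ not heavy, such that $S_u^{-1}\pi\omega$ lies in the $2^{-n'}$-neighbourhood of $S_u^{-1}gS_vK$. Let $U$ be the set of $u\in W_m$ for which some $m$-step $(u,v(u))$ from $g$ leads to a map $g_u$ with $P_{n'}(g_u)\ge2^{-\eps_1n'}$. Conditioning on $\omega|m$ and using Lemma~\ref{lem:heavy}(i), we obtain
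\[
P_n(g)\le2^{-\eps_2m}+p(U)+O(2^{\eta m-\eps_1n'}).
\]
For $\eps<\min\{\eps_2,\eps_1/2,\alpha/2\}$, it follows that $p(U)\ge2^{-\eps m-1}$. By Proposition~\ref{prop:few}, the maps $g_u$ lie in at most $2^{\alpha m/2}$ sets of diameter at most $2^{-n'}$. So there are $U'\subset U$ and $g'\in\sC$ with
\begin{equation}\label{eq:popular}
p(U')>2^{-\alpha m}\qquad\text{and}\qquad\|g_u-g'\|\le2^{-n'}\quad(u\in U').
\end{equation}

Consider the equations
\begin{equation}\label{eq:system}
f\circ S_{v(u)}=S_u\circ f'\qquad(u\in U')
\end{equation}
for two unknown affine maps $f,f'$. This is a linear system in $2d(d+1)$ unknowns with data of height $O(m)$, where the constant does not depend on $\Lambda$. By \eqref{eq:popular}, the pair $(g,g')$ solves it up to an error $O(2^{-\Lambda m})$. By Lemma~\ref{lem:linear} there is a constant $C_0$, independent of $\Lambda$, such that for $\Lambda\ge C_0$ an exact solution lies within $2^{-(\Lambda-C_0+1)m}$ of $(g,g')$. Both its maps are invertible if $m$ is large. If the solution is unique, Lemma~\ref{lem:linear} also gives the height bound, provided $C_0$ was chosen large enough.

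Suppose that it is not unique. The solutions form an affine subspace defined over $\kk$, in which the points with coordinates in $\kk$ are dense. So there are two different solutions $(f_1,f_1')$ and $(f_2,f_2')$ over $\kk$ with $f_1$ and $f_1'$ invertible. In \eqref{eq:system} each of $f,f'$ determines the other. Hence the maps
\[
Y:=(f_2-f_1)\circ f_1^{-1}\qquad\text{and}\qquad Y':=(f_2'-f_1')\circ f_1'^{-1}
\]
are nonzero. For $u\in U'$ we have
\[
Y\circ S_u=(f_2-f_1)\circ S_{v(u)}\circ f_1'^{-1}=(S_u\circ f_2'-S_u\circ f_1')\circ f_1'^{-1}=r_uO_uY'.
\]
By Lemma~\ref{lem:field}, $p(U')\le2^{-\alpha m}$, contrary to \eqref{eq:popular}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
By Liouville's inequality we can fix $\Lambda\ge C_0$ so large that, for all $m\ge1$, two different affine maps over $\kk$ of height at most $2C_0m$ have distance greater than $2^{1-(\Lambda-C_0)m}$. Take $\eps$ from Lemma~\ref{lem:pin}. Let $Z$ be the finite set of $g\in\sC$ with coefficients in $\kk$ and $h(g)\le C_0m_0$.

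Let $g\notin Z$ have coefficients in $\kk$, and put $m_*:=\lceil h(g)\rceil\ge m_0$. Suppose that $P_{(\Lambda+1)m}(g)\ge2^{-\eps m}$ for all integers $m\in[m_0,m_*]$, and let $f_m$ be the maps given by Lemma~\ref{lem:pin}. By the choice of $\Lambda$, we have $f_m=f_{m+1}$ for $m<m_*$, and also $f_{m_*}=g$. Hence $h(g)=h(f_{m_0})\le C_0m_0$, which is false. So the assertion holds with $c:=\eps/(\Lambda+1)$ and $C_1:=2(\Lambda+1)$.
\end{proof}

\section{The overlap of distinct pieces}\label{sec:overlap}

Call $(\omega,\omega')$ an \emph{$n$-close pair} if $\omega_1\ne\omega_1'$ and $|\pi\omega-\pi\omega'|<2^{1-n}$. Theorem~\ref{thm:overlap} follows at once from the next statement.

\begin{Proposition}\label{prop:close}
There are $\gamma>0$ and sets $U_n\subset W_n$ with $p(U_n)=O(2^{-\gamma n})$ such that $\omega|n\in U_n$ or $\omega'|n\in U_n$ for every $n$-close pair $(\omega,\omega')$.
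\end{Proposition}

Indeed, let $r=2^{-n}$ and $i\neq j$. Every point of $(K_i)_r\cap(K_j)_r$ is within $r$ of both points of an $n$-close pair, and hence within $2r$ of some $x_w$ with $w\in U_n$. Moreover, $\#U_n=O(r^{\gamma-D})$.

To prove the proposition, we cut a close pair into steps whose lengths are supplied by Proposition~\ref{prop:decay}. Each step is exponentially unlikely, unless it involves a heavy word or starts in $Z$. We then show that these two exceptions are rare.

\begin{proof}[Proof of Proposition~\ref{prop:close}]
It suffices to treat large $n$. Let $c$ be as in Proposition~\ref{prop:decay}. In this proof `heavy' means $(c/4)$-heavy, and $\vartheta$ is the corresponding constant from Lemma~\ref{lem:heavy}. The large number $m_0$ will be fixed below; it determines $Z$. For $g\in\sC$ with coefficients in $\kk$, put $m(g):=m_1$ if $g\in Z$, and $m(g):=n(g)+3$ otherwise.

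\emph{Chains.} For $T\ge1$, a \emph{chain} is a sequence $(u_1,v_1),\dots,(u_k,v_k)$ of the following kind. We start from $g_0:=\mathrm{id}$. The pair $(u_j,v_j)$ is an $m(g_{j-1})$-step from $g_{j-1}$, and it leads to
\[
g_j=S_{u_1\dots u_j}^{-1}S_{v_1\dots v_j}.
\]
The chain ends as soon as $\ell(u_1\dots u_k)\ge T$. For $j<k$ we have $h(g_j)=O(T)$ and so $m(g_j)=O(T)$. Hence $\ell(u_1\dots u_j)+m(g_j)+m_1\le C_2T$, where $C_2$ does not depend on $m_0$. We take $T:=n/(2C_2)$, so that $\ell(u_1\dots u_k)\le n/2$.

Every $n$-close pair determines a chain for which $u_1\dots u_k$ is a prefix of $\omega$ and $v_1\dots v_k$ is a prefix of $\omega'$. Indeed, after $j$ steps the remaining sequences $\tilde\omega,\tilde\omega'$ satisfy
\begin{equation}\label{eq:tails}
|\pi\tilde\omega-g_j\pi\tilde\omega'|<2^{1-n+\ell(u_1\dots u_j)},
\end{equation}
and (S1) gives the next step as long as the chain has not ended.

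Call a step from $g$ \emph{good} if $g\notin Z$ and $v$ is not heavy, and \emph{bad} otherwise. Give it the weight $p_u2^{c\ell(u)/2}$ if it is good, and $p_u2^{-A\ell(u)}$ if it is bad. Write $m=m(g)$. The bad steps from $g$ have total weight $O(2^{(D-A)m})$. This is at most $1/2$ for a suitable constant $A>0$ independent of $m_0$. By (S2), Proposition~\ref{prop:decay} and Lemma~\ref{lem:heavy}(i), the good steps from $g$ have total weight
\[
O\big(2^{-cm}\,2^{cm/4}\,2^{cm/2}\big)=O(2^{-cm_0/4}),
\]
which is at most $1/2$ if $m_0$ is large. If the weight of a chain is the product of the weights of its steps, then all chains together have weight at most $1$.

Put $\delta:=c/(4A+2c)$. Every chain is of at least one of the following three kinds, where $\ell(u)$ is called the length of the step $(u,v)$.

\emph{Case 1: the bad steps have total length at most $\delta T$.} The weight of the chain is then at least
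\[
p_{u_1\dots u_k}\,2^{c(1-\delta)T/2-A\delta T}=p_{u_1\dots u_k}\,2^{cT/4}.
\]
So the words in $W_n$ that begin with the word $u_1\dots u_k$ of such a chain have total mass at most $2^{-cT/4}$. We put them into $U_n$.

\emph{Case 2: the steps that start outside $Z$ and have $v$ heavy have total length at least $\delta T/2$.} For such steps $\ell(v)\ge\ell(u)/2\ge m_0/2$. Let $\mathcal B$ be the set of heavy words with $\ell(v)\ge m_0/2$. Then $\omega'|n$ contains disjoint occurrences of words from $\mathcal B$ whose values of $\ell$ add up to at least $\delta T/4$. We put all words in $W_n$ with this property into $U_n$. They have at most $C_3n$ letters, where $C_3$ depends only on the system. Summing over the possible sets of starting positions and using independence, we bound their total mass by
\[
2^{-\vartheta\delta T/8}(1+b)^{C_3n},\qquad\text{where } b:=\sum_{v\in\mathcal B}p_v2^{\vartheta\ell(v)/2}.
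\]
By Lemma~\ref{lem:heavy}(ii), $b\to0$ as $m_0\to\infty$, while $\vartheta$, $\delta$, $C_2$ and $C_3$ do not depend on $m_0$. We now fix $m_0$ so large that this bound decays exponentially in $n$. From here on $Z$ is a fixed finite set.

\emph{Case 3: the steps that start in $Z$ have total length at least $\delta T/2$.} Each of them has length at most $2m_1$. So $g_j\in Z$ for at least $\delta_1n$ indices $1\le j<k$, where $\delta_1>0$ is a constant. Since $\omega_1\neq\omega_1'$, \eqref{eq:dim} implies $g_j\nu\perp\nu$ for all $j\ge1$.

Let $Z':=\{z\in Z:z\nu\perp\nu\}$. As $Z'$ is finite, there are a compact set $E$ with $\nu(E)>1-\delta_1/(4C_3)$ and a number $\zeta>0$ such that $d(E,zE)\ge\zeta$ for all $z\in Z'$. Choose $L$ such that $S_wB$ has diameter less than $\zeta/4$ for all words $w$ with $L$ letters. Call such a word \emph{exceptional} if $S_wB\cap E=\emptyset$. The exceptional words have total mass less than $\delta_1/(4C_3)$.

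If $g_j\in Z'$, then one of the sequences $\tilde\omega,\tilde\omega'$ in \eqref{eq:tails} begins with an exceptional word. Otherwise the left hand side of \eqref{eq:tails} would be at least $\zeta/2$, whereas the right hand side is at most $2^{1-n/2}$. So one of the words $\omega|n$, $\omega'|n$ contains exceptional words at $\delta_1n/2$ or more positions. We put all words in $W_n$ with this property into $U_n$. Under $\PP$, the expected number of such positions among the first $C_3n$ is less than $\delta_1n/4$. Positions in the same residue class modulo $L$ give independent events. By Hoeffding's inequality, applied to each class, the words just added have exponentially small total mass.

In all three cases $\omega|n$ or $\omega'|n$ lies in $U_n$, and $p(U_n)$ decays exponentially.
\end{proof}

\section{Minkowski contents and their localization}\label{sec:contents}

We use the renewal method of \cite{La88,Ga00}. For the moment, let the system be arbitrary with $D<d$. Put
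\[
R(r):=\sum_iV_{K_i}(r)-V_K(r),\qquad\text{so that}\qquad 0\le R(r)\le\sum_{i<j}\lambda_d\big((K_i)_r\cap(K_j)_r\big).
\]
Let $t_i:=\ln(1/r_i)$, $f(t):=e^{(d-D)t}V_K(e^{-t})$ and $z(t):=e^{(d-D)t}R(e^{-t})$. These functions are continuous, and $V_{K_i}(r)=r_i^dV_K(r/r_i)$ gives
\begin{equation}\label{eq:renewal}
f(t)=\sum_ip_if(t-t_i)-z(t).
\end{equation}
The function $I(t):=\sum_ip_i\int_{t-t_i}^tf$ satisfies $I'=-z\le0$. It therefore has a limit $I_\infty\ge0$, and
\begin{equation}\label{eq:I}
I(t)=I_\infty+\int_t^\infty z .
\end{equation}
Since $V_K$ is monotone, we also have
\begin{equation}\label{eq:compare}
f(t)=O(I(t))\qquad\text{and}\qquad I(t+\max_it_i)=O(f(t)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there are exact overlaps, then two different words with the same number of letters give the same map. Removing one of them from the corresponding iterate of the system shows that $\overline{\dim}_MK<D$. So (ii) and (iii) both fail. Assume from now on that (i) holds.

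By Theorem~\ref{thm:overlap}, $z(t)=O(e^{-\gamma t})$ for $t\ge0$. If $I_\infty$ were zero, then \eqref{eq:I} and \eqref{eq:compare} would give $f(t)=O(e^{-\gamma t})$. This would mean $\overline{\dim}_MK<D$, contrary to \eqref{eq:dim}. Hence $I_\infty>0$, and (ii) follows from \eqref{eq:compare}.

Let $\chi:=\sum_ip_it_i$. As $f$ is bounded on $[0,\infty)$, averaging the definition of $I$ shows that $T^{-1}\int_0^Tf\to I_\infty/\chi$. So the average Minkowski content exists. By \eqref{eq:I} with $t=0$, it equals
\begin{equation}\label{eq:formula}
M:=\frac1{\kappa_{d-D}\,\chi}\left(\sum_ir_i^D\int_1^{1/r_i}r^{D-d-1}V_K(r)\,dr-\int_0^1r^{D-d-1}R(r)\,dr\right)>0.
\end{equation}
By \eqref{eq:renewal}, the function $f\mathbf 1_{[0,\infty)}$ solves a renewal equation whose inhomogeneous term is bounded, piecewise continuous and exponentially decaying. This term is thus directly Riemann integrable. In the nonlattice case, the renewal theorem \cite[Section XI.1]{Fe71} shows that $f$ converges. Hence $\sM^D(K)=M$.

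We turn to the local contents, first in the nonlattice case. Write $\mu_r:=\mu_r^D(K,\cdot)$. For every $n$, the inclusion $K_r\subset\bigcup_{w\in W_n}(S_wK)_r$ gives
\begin{equation}\label{eq:submeasure}
\mu_r\le\sum_{w\in W_n}p_w\,S_w\mu_{r/r_w}.
\end{equation}
So for every continuous $\varphi:\R^d\to[0,1]$,
\[
\limsup_{r\se0}\int\varphi\,d\mu_r\le M\sum_{w\in W_n}p_w\max_{S_wK}\varphi .
\]
The right hand side tends to $M\int\varphi\,d\nu$ as $n\to\infty$. Applying this also to $1-\varphi$, we conclude that $\mu_r\to M\nu$ weakly. Without the nonlattice assumption, we average \eqref{eq:submeasure} over $r$ first, and the same argument gives $\widetilde\mu^D(K,\cdot)=M\nu$. The statements on S-contents now follow from \cite[Theorems 4.1 and 5.3]{W19}. The first of these says that, for a compact set and $D<d$, weak convergence of $\mu_r^D$ is equivalent to weak convergence of $\sigma_r^D$ to the same limit. The second says the same for the averages, provided $D=\overline{\dim}_MK$ and $\usM^D(K)<\infty$.

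It remains to prove (iii). We write $c',C'$ for positive constants that may change from line to line. For $x\in K$ and $r\le1$, the ball $B(x,r)$ contains a piece $S_wK$ with $r_w\ge\rho r/4$. So $\nu(B(x,r))\ge c'r^D$, which implies $\sP^D(K)<\infty$. By (ii), for small $r$ there are at least $c'r^{-D}$ disjoint balls $B(x,2r)$ with centres in $K$. At least half of them have measure at most $C'r^D$. The union of the concentric balls $B(x,r)$ of this half has measure at least $c'$, and each of its points $y$ satisfies $\nu(B(y,r))\le C'r^D$. Letting $r$ run through a null sequence, we find that $\liminf_{r\se0}r^{-D}\nu(B(y,r))\le C'$ on a set of positive $\nu$-measure. By the density theorem \cite[Proposition 2.2]{Fa97}, $\sP^D(K)>0$.
\end{proof}

\section{Applications}\label{sec:appl}

\paragraph{\bf An explicit set of zero Hausdorff measure.}
Let $A_1,A_2,A_3$ be the rotations of $\R^3$ by the angle $\arccos(-3/5)$ about the three coordinate axes. They have rational entries and freely generate a free group \cite{LPS}, and any two of them act irreducibly. A system with these orthogonal parts has no exact overlaps. So Theorem~\ref{thm:main} applies for every choice of algebraic ratios and translations satisfying (A3). For example, let
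\[
S_1x=\tfrac12A_1x,\qquad S_2x=\tfrac13A_2x,\qquad S_3x=\tfrac12A_3x+e_1,
\]
where $e_1=(1,0,0)$. This system is nonlattice, and $D\approx1.36$ solves $2^{1-D}+3^{-D}=1$. The origin lies in $S_wK$ for every word $w$ in the letters $1$ and $2$. Under the OSC a point lies in only boundedly many pieces $S_wK$, $w\in W_n$, so the OSC fails. By \cite{Sc94} and Theorem~\ref{thm:main},
\[
\Ha^D(K)=0,\qquad 0<\sP^D(K)<\infty,\qquad \mu^D(K,\cdot)=\sigma^D(K,\cdot)=\sM^D(K)\,\nu\ne0 .
\]
In contrast to the situation under the OSC, the local Minkowski content is here not a multiple of the Hausdorff measure on $K$.

\medskip
\paragraph{\bf Covering numbers.}
Lalley's theorem \cite{La88} extends in the same way. Let $\mathcal N_A(r)$ be the least number of closed balls of radius $r$ covering $A$.

\begin{Corollary}
For a nonlattice admissible system without exact overlaps, $r^D\mathcal N_K(r)$ has a positive and finite limit as $r\se0$.
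\end{Corollary}

\begin{proof}
In a minimal cover of $K$, the balls meeting two different pieces lie in $\bigcup_{i\ne j}(K_i)_{3r}\cap(K_j)_{3r}$. By minimality and Theorem~\ref{thm:overlap}, there are $O(r^{\gamma-D})$ of them. Hence $0\le\sum_i\mathcal N_K(r/r_i)-\mathcal N_K(r)=O(r^{\gamma-D})$, and the renewal theorem gives a finite limit. It is positive by Theorem~\ref{thm:main}(ii).
\end{proof}

\paragraph{\bf Transcendental coefficients.}
Finally we show that Theorem~\ref{thm:main} is false without (A1). The example builds on the family with digits $0,1,y$ considered in \cite{PSS}; compare also \cite{Or13}. For a real parameter $y$, let
\[
S_1x=\tfrac14x,\qquad S_2x=\tfrac14x+e_1,\qquad S_3x=\tfrac14x+ye_1\qquad(x\in\R^3).
\]
Add two fixed maps $S_4,S_5$ with orthogonal parts $A_2,A_3$, chosen so that for $y=2$ the five maps send some closed ball to disjoint subsets of itself. Then (A2) and (A3) hold for all $y$. A relation $S_u=S_v$ with $u\neq v$ is an affine condition on $y$ that fails at $y=2$. So exact overlaps occur for only countably many $y$.

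These parameters are dense in $[3,6]$. Indeed, for $y\in[3,6]$ the interval $[-4y/3,4y/3]$ contains $-4$ and is covered by its images under the maps $x\mapsto x/4+c$ with $c\in\{0,\pm1,\pm(y-1),\pm y\}$. Hence $1+\sum_{k\ge1}(a_k+a'_ky)4^{-k}=0$, where each $a_k+a_k'y$ is a difference of two of the digits $0,1,y$ and $a_k,a'_k\in\{0,\pm1\}$. Here $\sum_ka_k'4^{-k}\neq0$, because $1+\sum_ka_k4^{-k}\ge2/3$. Truncating the series and solving for $y$ gives parameters with exact overlaps that converge to $y$.

For fixed $t$, the number $I(t)$ of Section~\ref{sec:contents} depends continuously on $y$. So $I_\infty=\inf_tI(t)$ is upper semicontinuous, and it vanishes whenever there are exact overlaps. By Baire's theorem it vanishes on a residual subset of $[3,6]$. In view of \eqref{eq:compare}, a residual set of $y\in[3,6]$ therefore gives systems that satisfy (A2) and (A3), have no exact overlaps, and have $\sM^D(K)=0$.

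\end{document}
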